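\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rmk}[equation]{Remark}

\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\B}{\mathbf{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\ldim}{\underline{\dim}_{\mathrm H}\,}

\title[The size of the dimension drop]{The size of the dimension drop for
operators with divergence-free drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

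\begin{document}

\begin{abstract}
Let $d_n(K)$, $n\ge3$, be the infimum of the Hausdorff dimension of the
harmonic measure of $-\Delta+\B\cdot\nabla$ in $\R^n_+$, over all
divergence-free $\B$ with $|\B|\le K/\dist(\cdot,\partial\R^n_+)$. Mayboroda
and Pacati showed that $d_3(K)<2$. We prove that, for all $n\ge3$ and $K>0$,
\[
n-2+\frac{2}{1+\sqrt{1+K^2}}\le d_n(K)\le n-2+\frac{2}{1+\sqrt{1+c^2K^2}},
\]
where $c>0$ is an absolute constant. Thus the largest possible drop has order
$K^2$ for small $K$, while $d_n(K)-(n-2)$ has order $1/K$ for large $K$. We
also show that, in every one-sided chord-arc domain with unbounded complement
and for every uniformly elliptic principal part, there are divergence-free
drifts with arbitrarily small form bound that exhibit dimension drop.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper has three parts. We first bound from below the dimension of harmonic
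measure for operators with a divergence-free drift. Next, we show that a
dimension drop can be produced in rough domains and for rough coefficients.
Finally, we prove that in the upper half-space our lower bound has the correct
order for drifts of every size.

Let $n\ge3$, let $\Omega\subset\R^n$ be a one-sided chord-arc domain whose
complement is unbounded, and let $A$ be a real uniformly elliptic matrix. We
study the harmonic measure $\omega_L$ of
\[
L=-\Div(A\nabla)+\B\cdot\nabla
\]
for drifts in the following class.

\begin{defn}
We write $\B\in\F_\mu(\Omega)$ if $\B\in L^2_{\rm loc}(\Omega;\R^n)$,
$\Div\B=0$ in the sense of distributions, and
\begin{equation}\label{eqn:fb}
\int_\Omega|\B|^2\varphi^2\le\mu\int_\Omega|\nabla\varphi|^2,
\qquad\forall\,\varphi\in C_c^\infty(\Omega).
\end{equation}
\end{defn}

The model case is $\Omega=\R^n_+=\{(x,z):x\in\R^{n-1},\ z>0\}$, $A=I$, and
\begin{equation}\label{eqn:K}
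\Div\B=0,\qquad|\B(x,z)|\le K/z.
\end{equation}
The classical Hardy inequality places these drifts in $\F_{4K^2}(\R^n_+)$.

\begin{defn}
We denote by $\dimH\omega$ the infimum of the Hausdorff dimensions of Borel sets
of full $\omega$-measure, and by $\ldim\omega$ the same infimum over sets of
positive measure. We let $d_n(K)$ be the infimum of
$\dimH\omega_{-\Delta+\B\cdot\nabla}$ over the drifts in $\R^n_+$
satisfying~\eqref{eqn:K}, and we set
\[
s(K):=\frac{2}{1+\sqrt{1+K^2}}.
\]
\end{defn}

Singular elliptic measures for operators without drift go back to \cite{MM80}
and \cite{CFK81}. In \cite{GM24}, the author uses quasiconformal mappings to
bound the dimension of planar elliptic measures, again without drift, in terms
of the ellipticity constant. In \cite{HL01}, \cite{KP01}, and \cite{Hof25}, the
authors prove quantitative absolute continuity of harmonic measure for drifts
subject to a Carleson measure condition.

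The work closest to ours is \cite{MP26}. There, Mayboroda and Pacati build the
potential theory of $L$ for $\B\in\F_\mu(\Omega)$. They then show that, in
$\R^3_+$, the gradient of a lacunary harmonic function produces a dimension
drop, so that $d_3(K)<2$ for every $K>0$. Keeping track of their constants gives
a drop of order $K^2$ for small $K$, but the drop so obtained stays small
however large $K$ is. In the other direction, their estimates imply
$\ldim\omega_L\ge n-2+\alpha$, where $\alpha$ is a De Giorgi--Nash--Moser
exponent.

Our main result, Theorem~\ref{thm:main}, states that
\begin{equation}\label{eqn:main}
n-2+s(K)\le d_n(K)\le n-2+s(cK),\qquad n\ge3,\quad K>0,
\end{equation}
for an absolute constant $c>0$. In particular, with constants independent of
$n$,
\[
n-1-d_n(K)\approx K^2\quad(K\le1),\qquad
d_n(K)-(n-2)\approx\frac1K\quad(K\ge1).
\]
Hence a divergence-free drift can lower the dimension by an amount arbitrarily
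close to $1$, but never by $1$.

We also obtain results for arbitrary $\Omega$ and $A$, with $c>0$ now depending
on $n$, the ellipticity, and the geometry. By Theorem~\ref{thm:lower}, every
$\B\in\F_\mu(\Omega)$ satisfies
\[
\ldim\omega_L\ge n-2+\frac{c}{1+\sqrt\mu}.
\]
By Theorem~\ref{thm:drop}, for each $0<\mu\le1$ some $\B\in\F_\mu(\Omega)$
satisfies
\[
\dimH\omega_L\le n-1-c\mu.
\]
The half-space shows that the order in $\mu$ cannot be improved in either
estimate.

We now describe the proofs and the ideas they borrow. The lower bounds come from
weighted energy estimates for the Green's function, in the spirit of Agmon's
method \cite{Agm82} and of its combination with Hardy's inequality in
\cite{Dav00}. The loss is quadratic in $K$ because a divergence-free field is
orthogonal to gradients, so that its contribution is controlled by the remainder
in Hardy's inequality.

For the drop in general domains we take from \cite{MP26} the use of a gradient
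drift and of the supersolution $e^{-\Phi/2}$. We replace the trigonometric
series by a random series of solutions adapted to $\partial\Omega$.

Large drifts require a different construction. We take $\B=-\nu\nabla\re f$,
where $\nu\approx K$ and $f$ is a Bloch function of $x_1+iz$. Then $f$ carries
the diffusion to a planar Brownian motion with constant velocity $\nu$.
Prescribing a Bloch function through its Riemann surface is classical (see,
e.g., \cite{Tim79}), and so is the principle that dimension equals entropy
divided by speed (see, e.g., \cite{Kai98}). Here the hyperbolic speed is at
least of order $\nu$. The new point is a surface on which the entropy per unit
time stays bounded as $\nu\to\infty$, although the path passes near about $\nu$
branch points in that time.

\section{Outline of the paper}

Section~\ref{sec:3} fixes the notation and lists the results of \cite{MP26}
that we use. In Section~\ref{sec:4}, we prove the lower bounds. In
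Section~\ref{sec:5}, we construct small drifts with dimension drop in one-sided
chord-arc domains. In Section~\ref{sec:6}, we construct the large drifts and
complete the proof of~\eqref{eqn:main}.

\section{Notation and preliminaries}\label{sec:3}

We adopt the following conventions.
\begin{itemize}
\item $\delta(X):=\dist(X,\partial\Omega)$. For $x\in\partial\Omega$,
$D(x,r):=B(x,r)\cap\Omega$ and $\Delta(x,r):=B(x,r)\cap\partial\Omega$.
\item $A$ is measurable and possibly nonsymmetric, with
$Av\cdot v\ge\lambda|v|^2$ and $|Av|\le\lambda^{-1}|v|$.
\item $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ are the norm and the inner
product of $L^2(\Omega)$, and $Y^{1,2}_0(\Omega)$ is the completion of
$C_c^\infty(\Omega)$ for the norm $\|\nabla\varphi\|$.
\end{itemize}

Recall that $\Omega$ is a one-sided chord-arc domain if three conditions hold.
First, $\partial\Omega$ is $(n-1)$-Ahlfors regular. Second, each $D(x,r)$ with
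$r\le\diam\Omega$ contains a corkscrew point, that is, a point with
$\delta\gtrsim r$. Third, any $X,Y\in\Omega$ are joined by a Harnack chain
$X=Z_1,\dots,Z_m=Y$, with $Z_{i+1}\in B(Z_i,\delta(Z_i)/2)$ and $m$ bounded in
terms of $|X-Y|/\min\{\delta(X),\delta(Y)\}$. The constants involved are the
geometric constants of $\Omega$. In such a domain we have Hardy's inequality
\cite{Anc86},
\begin{equation}\label{eqn:hardy}
\|\varphi/\delta\|\le C\|\nabla\varphi\|,\qquad\varphi\in Y_0^{1,2}(\Omega).
\end{equation}
If $\B\in\F_\mu(\Omega)$, then by density \eqref{eqn:fb} holds in
$Y^{1,2}_0(\Omega)$, and
\begin{equation}\label{eqn:skew}
\langle\varphi\B,\nabla\varphi\rangle=0,\qquad\varphi\in Y_0^{1,2}(\Omega).
\end{equation}

\begin{lem}[{\cite[Sections 4--8]{MP26}}]\label{lem:theory}
Let $\Omega$ be a one-sided chord-arc domain whose complement is unbounded, let
$A$ be uniformly elliptic, and let $\B\in\F_\mu(\Omega)$. The following hold,
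with constants depending only on $n$, $\lambda$, $\mu$, and the geometric
constants.
\begin{enumerate}
\item[(a)] Solutions of $Lu=0$ satisfy the interior Caccioppoli, local
boundedness, H\"older, and Harnack inequalities. There is $\alpha\in(0,1)$ such
that a solution $u\in W^{1,2}(D(x,5r))$ with zero trace on $\Delta(x,4r)$, where
$5r\le\diam\Omega$, satisfies
\[
|u(X)|\le C\Bigl(\frac{|X-x|}r\Bigr)^\alpha
\Bigl(r^{-n}\int_{D(x,2r)}u^2\Bigr)^{1/2},\qquad X\in D(x,r).
\]
\item[(b)] The harmonic measures $\omega^X$ are probability measures. For
$g\in\mathrm{Lip}_c(\partial\Omega)$, the function $u_g(X)=\int g\,d\omega^X$
solves $Lu_g=0$ and extends continuously by $g$ to $\partial\Omega$. Moreover,
$u_g\in L^{2n/(n-2)}(\Omega)$ and $\nabla u_g\in L^2(\Omega)$.
\item[(c)] There is a Green's function $G(X,Y)>0$, continuous in each variable
off the diagonal. Away from $X$, the function $u=G(X,\cdot)$ has finite energy,
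vanishes on $\partial\Omega$, and solves $-\Div(A^T\nabla u)-\B\cdot\nabla u=0$.
For $F\in L^\infty_c(\Omega)$, the solution $h\in Y^{1,2}_0(\Omega)$ of $Lh=F$
equals $\int G(X,Y)F(Y)\,dY$ for a.e.\ $X$.
\item[(d)] (CFMS estimates and doubling.) If $\Lambda\ge1$,
$Y\in D(x,\Lambda r)$, $\delta(Y)\ge r/\Lambda$, and $\delta(X)\ge C_\Lambda r$,
then $G(X,Y)\approx_\Lambda r^{2-n}\omega^X(\Delta(x,r))$.
\item[(e)] (Comparison principle.) Let $X_r$ be a corkscrew point for $x$ at
scale $r$. If $u\ge0$ and $v>0$ are solutions in $D(x,Cr)$ with zero trace on
$\Delta(x,Cr)$, then $u/v\approx u(X_r)/v(X_r)$ in $D(x,r)$.
\item[(f)] (Change of pole.) If $E\subset\Delta(x,r)$ is a Borel set and
$|X-x|\ge2r$, then
$\omega^{X_r}(E)\approx\omega^X(E)/\omega^X(\Delta(x,r))$.
\end{enumerate}
\end{lem}

By Harnack's inequality, the null sets of $\omega^X$ do not depend on $X$. By
(a) and their $L^{2n/(n-2)}$ integrability, the functions $u_g$ and $h$ above
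tend to zero at infinity. Applying (a) to $u_g$, where $0\le g\le1$ vanishes on
$\Delta(x,R)$, we also obtain
\begin{equation}\label{eqn:tail}
\omega^X(\partial\Omega\setminus\Delta(x,R))\le C\bigl(|X-x|/R\bigr)^\alpha .
\end{equation}

In Section~\ref{sec:6} we use the probabilistic description of harmonic
measure. Since the drift is singular at the boundary, we include the proof.

\begin{lem}\label{lem:diffusion}
Let $\B$ be smooth in $\R^n_+$ and satisfy~\eqref{eqn:K}. Let $X_t$, $t<T$, be
the diffusion in $\R^n_+$ with generator $\Delta-\B\cdot\nabla$, where $T$ is
the limit of the exit times from a compact exhaustion. Then almost surely $X_t$
converges, as $t\uparrow T$, to a point of $\partial\R^n_+$, and the law of this
point is $\omega^{X_0}$.
\end{lem}

\begin{proof}
Each $u_g(X_t)$ is a bounded local martingale, so it converges as $t\uparrow T$.
If $0\le g\le1$, the path leaves the bounded set $\{u_g>1/2\}$ with probability
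at most $2(1-u_g(X_0))$. This can be made arbitrarily small, because
$\omega^{X_0}$ has mass one. Hence the path is almost surely bounded. It leaves
every compact subset of $\R^n_+$, so it has an accumulation point $x$ on the
boundary.

Any other accumulation point $Y$ satisfies $u_g(Y)=g(x)$ for all $g$ in a
countable family dense in $C_0(\R^{n-1})$. Harmonic measure with an interior
pole charges every surface ball, so $Y$ lies on the boundary, and $Y=x$. Finally,
$\mathbb E\,g(x)=u_g(X_0)$ by bounded convergence.
\end{proof}

\section{Lower bounds for the dimension}\label{sec:4}

\begin{thm}\label{thm:lower}
Let $\Omega\subset\R^n$ be a one-sided chord-arc domain whose complement is
unbounded, let $A$ be uniformly elliptic, and let $\B\in\F_\mu(\Omega)$. Then
\begin{equation}\label{eqn:lower:1}
\ldim\omega_L\ge n-2+\frac{c}{1+\sqrt\mu},
\end{equation}
where $c>0$ depends only on $n$, $\lambda$, and the geometric constants. If
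$\Omega=\R^n_+$, $A=I$, and $\mu=4K^2$, then
\begin{equation}\label{eqn:lower:2}
\ldim\omega_L\ge n-2+s(K).
\end{equation}
\end{thm}

In this section we fix $X_0\in\Omega$ and write $\omega=\omega^{X_0}$ and
$u=G(X_0,\cdot)$. The letter $\eta$ stands for a function in
$C_c^\infty(\R^n\setminus\{X_0\})$. We first reduce the theorem to an
integrability property of $u$.

\begin{lem}\label{lem:criterion}
Let $p>1$ and $\gamma>0$. If
$\int_\Omega\eta^2u^p\delta^{-2-\gamma(p-1)}<\infty$ for every $\eta$, then
$\ldim\omega\ge n-2+\gamma$.
\end{lem}

\begin{proof}
Fix a surface ball $\Delta_0$. For $r=2^{-k}$ small, let $N_k$ be a maximal
$r$-separated subset of $\Delta_0$. To each $y\in N_k$ attach the ball
$B(Y,\delta(Y)/2)$, where $Y$ is a corkscrew point for $y$ at scale $r$. These
balls have bounded overlap as $k$ and $y$ vary. On the ball attached to $y$ we
have $u\approx r^{2-n}\omega(\Delta(y,2r))$, by Lemma~\ref{lem:theory}(d). The
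hypothesis therefore gives
\[
\sum_k2^{k(p-1)(n-2+\gamma)}\sum_{y\in N_k}\omega(\Delta(y,2^{1-k}))^p<\infty.
\]
The inner sum is at least
$\int_{\Delta_0}\omega(\Delta(x,2^{-k}))^{p-1}\,d\omega(x)$. It follows that
$\omega(\Delta(x,r))=O(r^{n-2+\gamma})$ as $r\to0$, for $\omega$-a.e.\
$x\in\Delta_0$. We conclude by the mass distribution principle.
\end{proof}

\begin{proof}[Proof of \eqref{eqn:lower:1}]
Let $0<\gamma\le1$ and $t>0$. Set $\chi=\eta(\delta+t)^{-\gamma/2}$ and
$\varphi=u\chi\in Y^{1,2}_0(\Omega)$. Testing the equation for $u$ with
$u\chi^2$ and using~\eqref{eqn:skew}, we get
\[
\int A^T(\nabla\varphi-u\nabla\chi)\cdot(\nabla\varphi+u\nabla\chi)
=-\langle\varphi\B,u\nabla\chi\rangle.
\]
By ellipticity and~\eqref{eqn:fb},
\[
\lambda\|\nabla\varphi\|^2\le(2\lambda^{-1}+\sqrt\mu)
\|\nabla\varphi\|\,\|u\nabla\chi\|+\lambda^{-1}\|u\nabla\chi\|^2,
\]
so that $\|\nabla\varphi\|\le C(1+\sqrt\mu)\|u\nabla\chi\|$. Now
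\eqref{eqn:hardy} yields
\[
\|\varphi/\delta\|\le C(1+\sqrt\mu)
\bigl(\gamma\|\varphi/\delta\|+\|u\delta^{-\gamma/2}\nabla\eta\|\bigr).
\]
The last norm is finite, by \eqref{eqn:hardy} applied to a cutoff of $u$. For
$\gamma=c/(1+\sqrt\mu)$ we absorb the first term on the right and let $t\to0$.
Lemma~\ref{lem:criterion} then applies with $p=2$.
\end{proof}

In the half-space we let $p$ approach $1$ and keep track of the constants.

\begin{lem}\label{lem:weighted}
Let $\Omega=\R^n_+$, $A=I$, and $\B\in\F_{4K^2}(\Omega)$. Let $p>1$ and
$\theta=(p-1)/p$, and let $\beta_0>0$ satisfy $\beta_0(1+\beta_0)<\theta s(K)$.
Then, for every $0\le\beta\le\beta_0$ and every Lipschitz $\xi$ with compact
support in $\R^n_+\setminus\{X_0\}$,
\begin{equation}\label{eqn:weighted}
\int\xi^2u^pz^{-2-\beta}\le C\int|\nabla\xi|^2u^pz^{-\beta},
\end{equation}
where $C$ depends only on $K$, $p$, and $\beta_0$.
\end{lem}

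\begin{proof}
Set $w=u^{p/2}$, $\chi=\xi z^{-\beta/2}$, and $\varphi=w\chi$. Since $u$ is
continuous and positive on the support of $\xi$, we may test its equation with
$u^{p-1}\chi^2$. Multiplying by $p/4$ and using~\eqref{eqn:skew}, we obtain
\begin{equation}\label{eqn:energy}
\theta\|\chi\nabla w\|^2=-\langle\chi\nabla w,w\nabla\chi\rangle
-\tfrac12\langle\varphi\B,w\nabla\chi\rangle.
\end{equation}
Introduce the vector fields
\[
V=\frac{\varphi}{2z}\,e_n,\qquad R=\nabla\varphi-V,\qquad
F=wz^{-\beta/2}\nabla\xi,
\]
and let $a=\|V\|$ and $b=\|R\|$. We may assume $a>0$. Integration by parts in
$z$ gives $\langle V,R\rangle=0$, and thus
$\|\varphi\B\|\le2K\sqrt{a^2+b^2}$. By \eqref{eqn:skew}, $\varphi\B$ is
orthogonal to $V+R$. Therefore
\begin{equation}\label{eqn:orth}
\langle\varphi\B,V\rangle
=\Bigl\langle\varphi\B,\frac{b^2V-a^2R}{a^2+b^2}\Bigr\rangle\le2Kab.
\end{equation}
We insert $w\nabla\chi=F-\beta V$ and $\chi\nabla w=R+(1+\beta)V-F$ in
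\eqref{eqn:energy}. With~\eqref{eqn:orth}, this gives
\[
\theta\bigl(b^2+(1+\beta)^2a^2\bigr)\le\beta(1+\beta)a^2+\beta Kab
+C\|F\|\,(a+b+\|F\|).
\]
The largest eigenvalue of the quadratic form $a^2+Kab$ is $1/s(K)$. Hence
\[
\Bigl(\theta-\frac{\beta_0(1+\beta_0)}{s(K)}\Bigr)(a^2+b^2)
\le C\|F\|\,(a+b+\|F\|),
\]
and so $a\le C\|F\|$, which is~\eqref{eqn:weighted}.
\end{proof}

\begin{proof}[Proof of \eqref{eqn:lower:2}]
Let $0<\gamma<s(K)$. If $p$ is close enough to $1$, then $\beta_0:=\gamma(p-1)$
is less than $1$ and satisfies the hypothesis of Lemma~\ref{lem:weighted}. Fix
$\eta$ and set $I(\beta)=\int\eta^2u^pz^{-2-\beta}$. By
Lemma~\ref{lem:criterion}, it suffices to prove $I(\beta_0)<\infty$.

On the support of $\eta$ we have $u\le Cz^\alpha$. For small $z$,
Lemma~\ref{lem:theory}(d) and Fubini's theorem give $\int u(x,z)\,dx\le Cz$.
Hence $I(0)<\infty$.

Suppose that $I(\beta)<\infty$ and $0<\kappa\le\beta_0-\beta$. Let $\vartheta$
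be a Lipschitz function equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$.
Apply \eqref{eqn:weighted} to $\xi=\eta\,(z+t)^{-\kappa/2}\vartheta(z/t')$ and
let $t'\to0$. The term containing $\vartheta'$ tends to zero because
$I(\beta)<\infty$. Thus the finite quantity
$I_t=\int\eta^2u^pz^{-2-\beta}(z+t)^{-\kappa}$ satisfies
\[
I_t\le C\kappa^2I_t+C\int|\nabla\eta|^2u^pz^{-\beta-\kappa},
\]
with $C$ depending only on $K$, $p$, and $\beta_0$. The last integral is finite
since $\beta+\kappa<1$. If $C\kappa^2\le1/2$, letting $t\to0$ gives
$I(\beta+\kappa)<\infty$. We reach $\beta_0$ in finitely many such steps.
\end{proof}

\section{Dimension drop in one-sided chord-arc domains}\label{sec:5}

\begin{thm}\label{thm:drop}
Let $\Omega\subset\R^n$ be a one-sided chord-arc domain whose complement is
unbounded, and let $A$ be uniformly elliptic. There are $c,C>0$, depending only
on $n$, $\lambda$, and the geometric constants, with the following property. For
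every $0<\epsilon\le1$ there is a solution $\Phi$ of $\Div(A\nabla\Phi)=0$ in
$\Omega$ such that $\B:=-A\nabla\Phi$ belongs to $\F_{C\epsilon^2}(\Omega)$ and
\[
\dimH\omega_L\le n-1-c\epsilon^2.
\]
If $A=I$, then in addition $|\B|\le C\epsilon/\delta$.
\end{thm}

After a dilation, we may fix $X_0\in\Omega$ with $\delta(X_0)=1$. Let
$L_0=-\Div(A\nabla)$. Unless indicated, constants in this section depend only on
$n$, $\lambda$, and the geometric constants, and we decrease $\alpha$ when
needed. The first lemma is a version of the H\"older continuity of the kernel
function in \cite{JK82}.

\begin{lem}\label{lem:ratio}
Let $x\in\partial\Omega$. Let $0\le\psi_1\le\psi_2$ be Lipschitz functions on
$\partial\Omega$ supported in $\Delta(x,r)$, with $\psi_2\not\equiv0$, and let
$u_1,u_2$ be the $L_0$-solutions with these data. Then
\[
\osc_{\Omega\setminus B(x,R)}\frac{u_1}{u_2}\le C(r/R)^\alpha,\qquad r\le R\le1.
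\]
\end{lem}

\begin{proof}
Let $0\le m(R)\le M(R)\le1$ be the infimum and the supremum of $u_1/u_2$ in
$\Omega\setminus B(x,R)$. The function $h=u_1-m(R)u_2$ is nonnegative in that
set. Let $\Lambda$ be a large constant and assume $\Lambda R\le1$. We claim that
the values of $h/u_2$ on $\Omega\cap\partial B(x,\Lambda R)$ are comparable to
each other.

Indeed, Lemma~\ref{lem:theory}(e), at a scale $c\Lambda R$, lets us replace the
points close to $\partial\Omega$ by points with $\delta\gtrsim\Lambda R$. Any
two such points are joined by a Harnack chain of bounded length along which
$\delta\gtrsim\Lambda R$. For $\Lambda$ large this chain stays far from
$B(x,R)$, and the claim follows from Harnack's inequality.

By the maximum principle, the bounds for $h/u_2$ on the sphere hold in all of
$\Omega\setminus B(x,\Lambda R)$. Thus
$M(\Lambda R)-m(R)\le C(m(\Lambda R)-m(R))$, which implies
\[
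M(\Lambda R)-m(\Lambda R)\le(1-C^{-1})(M(R)-m(R)).
\]
The lemma follows by iteration.
\end{proof}

Let $q\ge6$ be a constant, to be fixed in Lemma~\ref{lem:potential}. For
$j\ge1$, set $r_j=q^{-j}$ and let $N_j$ be a maximal $2r_j$-separated subset of
$\partial\Omega$. For $x\in N_j$, let $\Delta_{j,x}=\Delta(x,3r_j)$, and let
$X_{j,x}$ be a corkscrew point for $x$ at scale $3r_j$.

By Ahlfors regularity, each $x\in N_j$ has a companion
$x'\in\Delta(x,r_j/2)$ with $|x-x'|\ge cr_j$. Choose $C/r_j$-Lipschitz functions
$0\le\psi_1\le\psi_2\le1$, supported in $B(x,r_j)$, such that
\[
\psi_1(x)=\psi_2(x)=\psi_2(x')=1,\qquad\psi_1(x')=0.
\]
With $u_1,u_2$ as in Lemma~\ref{lem:ratio}, set
\[
g_{j,x}=\psi_1-\frac{u_1(X_0)}{u_2(X_0)}\,\psi_2,\qquad
g_j=\sum_{x\in N_j}g_{j,x},\qquad\phi_j(X)=\int g_j\,d\omega^X_{L_0}.
\]
The supports of the $g_{j,x}$, $x\in N_j$, are disjoint. Hence $|g_j|\le1$,
$g_j$ is $C/r_j$-Lipschitz, and $g_j(x)-g_j(x')=1$. The functions $\phi_j$ solve
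$L_0\phi_j=0$ and satisfy $|\phi_j|\le1$. Moreover, with $C$ independent of $q$,
\begin{align}
|\phi_j(X)-g_j(y)|&\le C\bigl(|X-y|/r_j\bigr)^\alpha,\qquad
y\in\partial\Omega,\label{eqn:near}\\
|\phi_j(X)|&\le C\bigl(r_j/\min\{\delta(X),1\}\bigr)^\alpha.\label{eqn:far}
\end{align}
The first estimate follows by integrating \eqref{eqn:tail} over the level sets
of $|g_j-g_j(y)|$. For the second, Lemma~\ref{lem:ratio} bounds the contribution
of $g_{j,x}$ by $C(r_j/\min\{\delta(X),1\})^\alpha u_2(X)$, and the sum of the
functions $u_2$ over $x\in N_j$ is at most $1$.

\begin{lem}\label{lem:potential}
If $q$ is a large enough constant, then for every choice of signs
$\sigma_j=\pm1$ the series $\Psi=\sum_{j\ge1}\sigma_j\phi_j$ defines a solution
of $L_0\Psi=0$ with the following properties.
\begin{enumerate}
\item[(i)] The oscillation of $\Psi$ on each ball $B(X,\frac34\delta(X))$ is at
most $C$.
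\item[(ii)] $\int|\nabla\Psi|^2\varphi^2\le C\|\nabla\varphi\|^2$ for all
$\varphi\in C_c^\infty(\Omega)$.
\item[(iii)] For $x\in N_j$, the region
$U_{j,x}=\{Y\in D(x,Cr_j):\delta(Y)\ge r_j/C\}$ satisfies
$\int_{U_{j,x}}|\nabla\Psi|^2\ge cr_j^{n-2}$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eqn:far}, the series converges locally uniformly, so its sum is a
solution. For (i), we use \eqref{eqn:near} when $r_j\ge\delta(X)$ and
\eqref{eqn:far} otherwise, and we sum two geometric series.

If $\varphi$ is supported in $B(X,\delta(X)/8)$, then (ii) follows from (i) and
the Caccioppoli inequality for $\Psi-\Psi(X)$. The general case follows by a
Whitney partition of unity, whose error terms are controlled
by~\eqref{eqn:hardy}.

For (iii), let $Y,Y'$ be corkscrew points for $x,x'$ at scale $\kappa r_j$. By
\eqref{eqn:near}, we can fix $\kappa$, independently of $q$, so that
$|\phi_j(Y)-\phi_j(Y')|\ge1/2$. Using \eqref{eqn:near} for $k<j$ and
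\eqref{eqn:far} for $k>j$, we get
\[
\sum_{k\ne j}|\phi_k(Y)-\phi_k(Y')|\le C_\kappa\sum_{i\ge1}q^{-\alpha i}
\le\frac14
\]
for $q$ large. Thus $|\Psi(Y)-\Psi(Y')|\ge1/4$. Along a Harnack chain from $Y$
to $Y'$ we then find a point $Z$ such that the oscillation of $\Psi$ on
$B(Z,\delta(Z)/2)$ is at least $c$. Local boundedness and Poincar\'e's
inequality in $B(Z,\frac34\delta(Z))\subset U_{j,x}$ give (iii).
\end{proof}

We set $\Phi=\epsilon\Psi$ and $\B=-A\nabla\Phi$. Then
$\B\in\F_{C\epsilon^2}(\Omega)\subset\F_C(\Omega)$, so Lemma~\ref{lem:theory}
applies to $L$ with constants independent of $\epsilon$ and of the signs. If
$A=I$, then (i) and the gradient estimate for harmonic functions give
$|\B|\le C\epsilon/\delta$. Write $\omega=\omega_L^{X_0}$. As in \cite{MP26}, we
use $v=e^{-\Phi/2}$, which satisfies, in the weak sense,
\begin{equation}\label{eqn:Lv}
Lv=\tfrac14\,v\,A\nabla\Phi\cdot\nabla\Phi=:H\ge0.
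\end{equation}

\begin{lem}\label{lem:decay}
There is $c_1>0$, independent of $\epsilon$ and of the signs, such that
\[
m_j:=\sum_{x\in N_j}\omega(\Delta_{j,x})\,v(X_{j,x})
=O\bigl(e^{-2c_1\epsilon^2j}\bigr)\qquad\text{as }j\to\infty.
\]
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{eqn:potential}
\int_\Omega G(X,Y)H(Y)\,dY\le v(X),\qquad X\in\Omega.
\end{equation}
Let $F\in L^\infty_c(\Omega)$ with $0\le F\le H$, and let
$h\in Y^{1,2}_0(\Omega)$ solve $Lh=F$. The function $h$ tends to zero at
$\partial\Omega$ and at infinity, so $(h-v-t)_+$ has compact support in $\Omega$
for $t>0$. Testing $L(h-v)\le0$ with it and using \eqref{eqn:skew}, we find
$h\le v$. Letting $F\uparrow H$ gives \eqref{eqn:potential} for a.e.\ $X$.
Continuity and Fatou's lemma extend it to every $X$.

Let $j_0$ be a large constant, let $k\ge j+j_0$, and suppose that
$\Delta_{k,y}\subset\Delta_{j,x}$. For $Y\in U_{k,y}$ we have
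$v(Y)\approx v(X_{k,y})$, by Lemma~\ref{lem:potential}(i) and a Harnack chain.
By Lemma~\ref{lem:theory}(d) and (f), we also have
\[
G(X_{j,x},Y)\approx r_k^{2-n}\,\omega(\Delta_{k,y})/\omega(\Delta_{j,x}).
\]
The regions $U_{k,y}$ have bounded overlap. Hence \eqref{eqn:Lv},
\eqref{eqn:potential}, and Lemma~\ref{lem:potential}(iii) give
\[
\epsilon^2\sum_{k\ge j+j_0}\ \sum_{y:\,\Delta_{k,y}\subset\Delta_{j,x}}
\omega(\Delta_{k,y})\,v(X_{k,y})\le C\,\omega(\Delta_{j,x})\,v(X_{j,x}).
\]
Every $\Delta_{k,y}$ with $k>j$ is contained in some $\Delta_{j,x}$. Summing
over $x$ and setting $T_j=\sum_{k\ge j}m_k$, we obtain
$\epsilon^2T_{j+j_0}\le Cm_j$. Each $m_j$ is finite, because $\Psi$ is bounded
on $\{\delta\ge cr_j\}$ by \eqref{eqn:far}. Thus the $T_j$ are finite, and
$\epsilon^2T_{j+j_0}\le C(T_j-T_{j+j_0})$. In other words,
$T_{j+j_0}\le(1+\epsilon^2/C)^{-1}T_j$, which proves the lemma.
\end{proof}

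\begin{proof}[Proof of Theorem~\ref{thm:drop}]
Let $N_j^+=\{x\in N_j:\Psi(X_{j,x})>2c_1\epsilon j\}$. By Lemma~\ref{lem:decay},
\[
\sum_{x\in N_j\setminus N_j^+}\omega(\Delta_{j,x})\le e^{c_1\epsilon^2j}m_j
=O\bigl(e^{-c_1\epsilon^2j}\bigr).
\]
The Borel--Cantelli lemma shows that, for every choice of signs, $\omega$ is
carried by
\[
E=\limsup_{j\to\infty}\bigcup_{x\in N_j^+}\Delta_{j,x}.
\]

Now choose the signs independently and uniformly at random. By \eqref{eqn:far},
$\sum_k\phi_k(X_{j,x})^2\le j+C\le2j$ for large $j$. Hoeffding's inequality then
gives $\PP(x\in N_j^+)\le e^{-c_1^2\epsilon^2j}$. Moreover,
$N_j\cap B(X_0,R)$ has at most $C_Rr_j^{1-n}$ points. Hence, for
$d=n-1-c_1^2\epsilon^2/(2\log q)$,
\[
\mathbb E\sum_jr_j^{d}\,\#\bigl(N_j^+\cap B(X_0,R)\bigr)<\infty.
\]
For almost every choice of signs this series converges for all integers $R$, and
then $\mathcal H^d(E)=0$.
\end{proof}

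\section{The least dimension in the upper half-space}\label{sec:6}

\begin{thm}\label{thm:main}
There is an absolute constant $c>0$ such that the following holds for all
$n\ge3$ and $K>0$. If $\B$ satisfies \eqref{eqn:K} in $\R^n_+$ and
$L=-\Delta+\B\cdot\nabla$, then
\[
\ldim\omega_L\ge n-2+s(K).
\]
Conversely, there is a harmonic function $\Phi$ in $\R^n_+$ such that
$\B=-\nabla\Phi$ satisfies \eqref{eqn:K} and
\[
\dimH\omega_L\le n-2+s(cK).
\]
\end{thm}

In view of Sections~\ref{sec:4} and~\ref{sec:5}, the remaining task is the
construction for large $K$. Constants in this section are absolute, unless we
say otherwise.

\subsection{The Riemann surface}

Fix an integer $J\ge1$ and let $\nu=64^J$. The \emph{level} $\ell(k)$ of
$k\in\Z$ is the least $j\ge0$ such that $64^{J-j}$ divides $k$. Set
\[
a_j=\frac43-\frac{2^{-j}}{12}\quad(j\ge0),\qquad b_k=a_{\ell(k)}\quad(k\in\Z).
\]
Thus $\frac54\le b_k<\frac43$ and $a_{j+1}-a_j=2^{-j}/24$.

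A \emph{word} is a finite, possibly empty, sequence
$w=(k_1,\sigma_1)\cdots(k_m,\sigma_m)$ with $k_i\in\Z$, $k_{i+1}\ne k_i$, and
$\sigma_i=\pm1$. Its \emph{height} is $h(w)=\sum_i\sigma_i$. For each word $w$
take a copy of $\C$, which we call the sheet $w$. Whenever $w(k,\sigma)$ is a
word, cut the sheets $w$ and $w(k,\sigma)$ along the vertical ray
\[
\{k+iy:\ \sigma(y-h(w))\ge b_k\}
\]
and glue them crosswise. On each sheet the cuts are disjoint and locally finite.
We obtain a connected Riemann surface $S_0$ with a holomorphic projection
$f_0:S_0\to\C$. A point on a cut is assigned to the sheet on its right.

Informally, the sheet $w$ carries a horizontal channel centered at height
$h(w)$. A path that moves to the right and strays from the center crosses a cut,
and then finds itself near the center of a new channel. The cuts that come
closest to the center are the rarest ones, and they shield the more frequent
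cuts.

Let $\Sigma_k=\{x+iy:|x-k|<1\}$. Every component of $f_0^{-1}(\Sigma_k)$ is made
of the parts over $\Sigma_k$ of three sheets $w$, $w(k,1)$, and $w(k,-1)$. We
call $w$ its \emph{base}. The component has two simple branch points, which lie
over $k+i(h(w)\pm b_k)$. In it we \emph{mark} all three points over $k+im$, for
every integer $m$ with $|m-h(w)|\ge2$.

The marked points form a closed discrete subset of the noncompact surface $S_0$.
By the existence theorem for universal orbifold coverings
\cite[Appendix~E]{Mil06}, there are a simply connected Riemann surface $S$ and a
regular branched covering $p:S\to S_0$ whose local degree is $2$ over the marked
points and $1$ elsewhere. Set $f=f_0\circ p$.

The critical values of $f$ belong to the $\frac14$-separated set
\[
\mathcal V=\{k+iy:\ k\in\Z,\ y\in\Z\cup(\Z+b_k)\cup(\Z-b_k)\},
\]
and $f$ is a covering over $\C\setminus\mathcal V$. An open disc of radius
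$\frac18$ contains at most one point of $\mathcal V$, and no marked point is a
branch point of $f_0$. Therefore,
\begin{equation}\label{eqn:degree}
\text{$f$ has degree at most $2$ on each component over such a disc.}
\end{equation}

\begin{lem}\label{lem:bloch}
The surface $S$ is conformally equivalent to the upper half-plane $\HH$. Under
any such identification, $|f'(\zeta)|\le C_0/\im\zeta$.
\end{lem}

\begin{proof}
Suppose that $f$ has a holomorphic inverse branch $g$ on a disc of radius $3$.
The disc contains a closed vertical segment of length $4$ on some line $x=k$,
$k\in\Z$. The map $p\circ g$ sends this segment into one component of
$f_0^{-1}(\Sigma_k)$. The segment contains four points $k+im$ with $m\in\Z$, so
at least one of them is sent to a marked point. Thus $g$ takes a value at which
$f'=0$, which is impossible.

By Bloch's theorem, a holomorphic function $f$ on a disc $B(\zeta,r)$ has an
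inverse branch on a disc of radius $cr|f'(\zeta)|$. Since $f$ is nonconstant,
$S$ is therefore not the plane, and it is not compact. By uniformization,
$S=\HH$. Taking $r=\im\zeta$ gives the estimate.
\end{proof}

We identify $S$ with $\HH$ in such a way that $p(i)$ is the point $\frac12$ of
the sheet of the empty word. We define
\begin{equation}\label{eqn:drift}
\Phi(x,z)=\nu\re f(x_1+iz),\qquad\B=-\nabla\Phi.
\end{equation}
Then $\Phi$ is harmonic in $\R^n_+$, and $|\B|\le C_0\nu/z$.

A \emph{tile} is a component of $f^{-1}(\{k<x<k+1\})$, with $k\in\Z$. Each tile
lies over a single sheet and is mapped conformally onto its strip. A \emph{cell}
is the part of such a tile over a segment $\{k+\frac12+iy:m\le y<m+1\}$, with
$m\in\Z$. By the Schwarz--Pick lemma, cells have hyperbolic diameter at most
$C$.

\subsection{The lifted path}

Let $X_t$ be the diffusion of Lemma~\ref{lem:diffusion} for the
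drift~\eqref{eqn:drift}, started at $(0,\dots,0,1)$. Let $\xi_t\in\HH$ be its
component $x_1+iz$. The drift of $\xi_t$ is $\nu\overline{f'(\xi_t)}$. By
It\^o's formula and the time change of conformal martingales,
\[
f(\xi_t)=Z_{\Theta_t},\qquad\Theta_t=\int_0^t|f'(\xi_r)|^2\,dr,\qquad
Z_t=\tfrac12+\nu t+W_t,
\]
where $W$ is a planar Brownian motion with generator $\Delta$ and $W_0=0$.
Almost surely $Z$ avoids the countable set $\mathcal V$. Hence it has a unique
continuous lift $\zeta_t\in\HH$, $0\le t<\infty$, with $\zeta_0=i$, and
$\xi_t=\zeta_{\Theta_t}$. Since $\im\xi_t\to0$, we must have $\Theta_t\to\infty$
as $t\uparrow T$. Thus $\zeta$ and $\xi$ trace the same curve.

For $k\ge0$, let $\tau_k$ be the first time at which $\re Z=k+\frac12$. Let
$Q_k$, $T_k$, and $w_k$ be the cell, the tile, and the sheet of
$\zeta_{\tau_k}$, and define the offset
\[
\rho_k=\im Z_{\tau_k}-h(w_k).
\]
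\emph{Step $k$} is the part of the path with $\tau_{k-1}\le t\le\tau_k$. Before
this step the path has met no integer line $x=k'$ with $k'\ge k$. Hence all the
letters of $w_{k-1}$ have first entry less than $k$, and $w_{k-1}$ is the base
of its component over $\Sigma_k$.

Let $I_k$ be the interval of values taken by $\im Z-h(w_{k-1})$ during step $k$.
We call the step \emph{regular} if $Z$ stays in $\Sigma_k$ and
$|I_k|\le\frac1{50}$. The next three lemmas are deterministic. They hold for
every continuous $W$ such that $Z$ avoids $\mathcal V$ and all the $\tau_k$ are
finite.

\begin{lem}\label{lem:step}
Suppose that step $k$ is regular.
\begin{enumerate}
\item[(i)] Given $w_{k-1}$, there are at most three possibilities for $w_k$. If
$I_k\subset(-b_k,b_k)$, then $w_k=w_{k-1}$.
\item[(ii)] $|\rho_k|\le\max\{|\rho_{k-1}|-\frac12,\ b_k+|I_k|\}$.
\item[(iii)] If $I_k\subset(-2,2)$, then $T_k$ is determined by $T_{k-1}$ and
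$w_k$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $w=w_{k-1}$. If $I_k\subset(-b_k,b_k)$, the path meets no cut, so $w_k=w$
and $|\rho_k|<b_k$. If $\sigma I_k\subset(b_k,\infty)$ for a sign $\sigma$, the
path meets the line $x=k$ only along the corresponding cut. Then
$w_k=w(k,\sigma)$ and $0<\sigma\rho_k\le|\rho_{k-1}|+\frac1{50}-1$. In the
remaining case, $\sigma b_k\in I_k$ for a sign $\sigma$. The path does not meet
the opposite cut, so $w_k$ is $w$ or $w(k,\sigma)$. Accordingly, $\sigma\rho_k$
is within $|I_k|$ of $b_k$ or of $b_k-1$. This proves (i) and (ii).

For (iii), let $U\subset S_0$ be the part of the component with base $w$ that
lies over the rectangle $\{|x-k|<1,\ |y-h(w)|<2\}$. It is a connected
three-sheeted cover with two simple branch points. By the Riemann--Hurwitz
formula, $U$ is a disc. It contains no marked point, so $p$ maps each component
of $p^{-1}(U)$ homeomorphically onto $U$.

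The part of $T_{k-1}$ over the rectangle is connected. It therefore singles out
one such component $\widetilde U$, and the lifted path stays in $\widetilde U$
during the step. The points of $\widetilde U$ that lie over the sheet $w_k$ and
satisfy $\re f>k$ form a connected set. The tile containing this set is $T_k$.
\end{proof}

For $i\ge1$, \emph{block $i$} consists of the steps $k$ with
$(i-1)\nu<k\le i\nu$. Let $M_i$ be the least integer $M\ge1$ such that the block
lasts at most $M$ and
\[
|W_t-W_{t'}|\le M|t-t'|^{1/3}
\]
for all times $t,t'$ in the block. We begin with a crude estimate, valid for
every block.

\begin{lem}\label{lem:crude}
We have $|\rho_{i\nu}-\rho_{(i-1)\nu}|\le C\nu M_i^4$. Given $M_i$ and
$Q_{(i-1)\nu}$, there are at most $\exp(C\nu M_i^4)$ possibilities for
$Q_{i\nu}$.
\end{lem}

\begin{proof}
Divide the block into $m=10^6\nu M_i^4$ time intervals of equal length. On each
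of them $Z$ describes an arc of diameter less than $\frac1{50}$. Such an arc
lies in some $\Sigma_k$, so the height of the sheet changes by at most $2$ along
it. This proves the first assertion.

Each arc also lies in an open disc of radius $\frac18$ centered on the lattice
$\frac1{20}\Z^2$. Call a component of the $f$-preimage of such a disc a
\emph{patch}. The intersection of one of these discs with another one, or with a
segment, is convex. By \eqref{eqn:degree}, the part of a patch over such an
intersection has at most two components. Hence a patch meets at most $C$ patches
and at most $C$ cells. Likewise, a cell meets at most $C$ patches. The cells
$Q_{(i-1)\nu}$ and $Q_{i\nu}$ are joined by a chain of $m$ patches, which leaves
at most $C^{m+1}$ possibilities.
\end{proof}

We call block $i$ \emph{calm} if $100M_i\le2^J$, and \emph{wild} otherwise. A
calm block is \emph{centered} if $|\rho_{(i-1)\nu}|\le a_1$. The key point is
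that, for centered blocks, the count does not depend on $\nu$.

\begin{lem}\label{lem:calm}
If block $i$ is calm, then
\begin{equation}\label{eqn:recover}
|\rho_{i\nu}|\le\max\{|\rho_{(i-1)\nu}|-\nu/2,\ a_1\}.
\end{equation}
If it is centered, then, given $M_i$ and $Q_{(i-1)\nu}$, there are at most
$\exp(CM_i^6)$ possibilities for $Q_{i\nu}$.
\end{lem}

\begin{proof}
Let $j$ be the least integer with $2^j\ge100M_i$, so that $1\le j\le J$. Divide
the block into $64^j$ \emph{stretches} of $64^{J-j}$ consecutive steps. The last
step of a stretch has $b_k\le a_j$, and all the others have $b_k\ge a_{j+1}$.

Within the block, the oscillation of $W$ over a time interval of length at most
$8\cdot64^{-j}$ is at most $2M_i4^{-j}\le2^{-j}/50$. In time $8\cdot64^{-j}$ the
term $\nu t$ increases by $8\cdot64^{J-j}$, whereas $\re Z$ cannot rise more than
$64^{J-j}$ above its initial value during a stretch. Hence a stretch lasts less
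than $8\cdot64^{-j}$, and $W$ oscillates by at most $2^{-j}/50$ on it. In
particular, all the steps of the block are regular.

Iterating Lemma~\ref{lem:step}(ii) now gives \eqref{eqn:recover}. Indeed, for
the last step $b_{i\nu}+\frac1{50}=a_0+\frac1{50}\le a_1$, and for the earlier
ones $b_k+\frac1{50}-\frac12\le a_1$.

Assume that the block is centered. We claim that
\begin{equation}\label{eqn:stretch}
|\rho|\le a_j+2^{-j}/50
\end{equation}
at the beginning of every stretch. This is true for the first one, since
$a_1\le a_j$. Suppose that it holds for a stretch starting on the sheet $w$.
Throughout that stretch,
\[
|\im Z-h(w)|\le a_j+2^{-j}/25<a_{j+1}.
\]
By Lemma~\ref{lem:step}(i), the sheet $w_k$ can change only at the last step of
the stretch. Lemma~\ref{lem:step}(ii), applied to that step, gives
\eqref{eqn:stretch} at the end of the stretch. This proves the claim.

We have also shown that $I_k\subset(-2,2)$ throughout the block, and that the
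sequence of sheets is determined by one choice among three for each stretch. By
Lemma~\ref{lem:step}(iii), there are at most $3^{64^j}$ possibilities for
$T_{i\nu}$. Each leaves at most four for $Q_{i\nu}$, because $|\rho_{i\nu}|<2$.
Since $64^j\le(200M_i)^6$, the lemma follows.
\end{proof}

\begin{lem}\label{lem:count}
For each $N\ge1$ there is a nonrandom family $\mathcal Q_N$ of at most
$e^{C_2N}$ cells, lying over the line $x=N\nu+\frac12$, such that almost surely
$Q_{N\nu}\in\mathcal Q_N$ for all large $N$. The constant $C_2$ does not depend
on $\nu$.
\end{lem}

\begin{proof}
We first bound the number of calm blocks that are not centered. Let
$n_i=\lceil2\nu^{-1}(|\rho_{i\nu}|-a_1)_+\rceil$, so that $n_0=0$. For a wild
block, $n_i\le n_{i-1}+CM_i^4$ by Lemma~\ref{lem:crude}. For a calm block,
$n_i\le(n_{i-1}-1)_+$ by \eqref{eqn:recover}, and $n_{i-1}\ge1$ unless the block
is centered. Hence, among the first $N$ blocks, at most
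$C\sum_{\rm wild}M_i^4$ are calm and not centered.

A calm block has $M_i^4\le\nu$, and a wild one has $\nu\le(100M_i)^6$.
Consequently, summing over $i\le N$,
\begin{equation}\label{eqn:cost}
\begin{aligned}
\sum_{\rm centered}M_i^6+\sum_{\rm not\ centered}\nu M_i^4
&\le\sum_{i\le N}M_i^6+C\nu^2\sum_{\rm wild}M_i^4\\
&\le C\sum_{i\le N}M_i^{16}.
\end{aligned}
\end{equation}

By the strong Markov property, the $M_i$ are independent and identically
distributed. If $\tau_\nu>m\ge1$, then $\re W_m<\nu(1-m)\le1-m$. Thus Brownian
scaling gives, for integers $m\ge1$,
\[
\PP(M_1>m)\le\PP(\re W_m<1-m)
+\PP\bigl([W]_{C^{1/3}([0,1])}>m^{5/6}\bigr).
\]
The H\"older seminorm on the right has finite moments of all orders. Hence
$\mathbb E M_1^{16}<C_1$ for an absolute integer $C_1$. By the strong law of
large numbers, almost surely
\begin{equation}\label{eqn:lln}
\sum_{i\le N}M_i^{16}\le C_1N
\end{equation}
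for all large $N$.

Let $\mathcal Q_N$ be the set of values of $Q_{N\nu}$ over all paths
satisfying~\eqref{eqn:lln}. There are at most $2^{C_1N}$ sequences
$(M_1,\dots,M_N)$ with this property, since each is determined by the set of its
partial sums. There are at most $2^N$ choices for the set of centered blocks.
Once these data are fixed, Lemmas~\ref{lem:crude} and~\ref{lem:calm}, together
with \eqref{eqn:cost} and \eqref{eqn:lln}, leave at most $e^{CN}$ possibilities
for $Q_{N\nu}$.
\end{proof}

\subsection{The dimension estimate}

\begin{lem}\label{lem:large}
Let $\nu>2C_0$, let $\B$ be as in \eqref{eqn:drift}, and let
$L=-\Delta+\B\cdot\nabla$. Then $\omega_L$ is carried by a set
$E\times\R^{n-2}$, where $E\subset\R$ and
\[
\dimH E\le\frac{C_2}{\nu/C_0-2}.
\]
\end{lem}

\begin{proof}
Choose a point $\zeta_Q=x_Q+iz_Q$ in each $Q\in\mathcal Q_N$, and let $d_Q$ be
its hyperbolic distance from $i$. Since $\re f(\zeta_Q)-\re f(i)=N\nu$,
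Lemma~\ref{lem:bloch} gives $d_Q\ge N\nu/C_0$. From
$2\cosh d_Q=(1+|\zeta_Q|^2)/z_Q$ we deduce
\begin{equation}\label{eqn:depth}
z_Q\le(1+|\zeta_Q|^2)\,e^{-N\nu/C_0}.
\end{equation}

Let $x_\infty=\lim_{t\to\infty}\zeta_t\in\R$, which is the first coordinate of
the exit point of the diffusion. By the strong Markov property,
Lemma~\ref{lem:diffusion}, and \eqref{eqn:tail},
\[
\PP\bigl(|x_\infty-\re\zeta_{\tau_{N\nu}}|>e^N\im\zeta_{\tau_{N\nu}}\bigr)
\le C'e^{-\alpha N}.
\]
Here $C'$ and $\alpha>0$ depend on $n$ and $\nu$, but we only need the
right-hand side to be summable.

By the Borel--Cantelli lemma and Lemma~\ref{lem:count}, almost surely the
following holds for all large $N$: the cell $Q=Q_{N\nu}$ belongs to
$\mathcal Q_N$, and $|x_\infty-x_Q|\le Ce^Nz_Q$. Here we used that cells have
bounded hyperbolic diameter. For the same reason, and because the path is
bounded, the points $\zeta_{Q_{N\nu}}$ form a bounded sequence. By
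\eqref{eqn:depth}, it follows that $x_\infty$ almost surely belongs to
\[
E=\limsup_{N\to\infty}\bigcup_{Q\in\mathcal Q_N}[x_Q-R_N,\,x_Q+R_N],
\qquad R_N=e^{-N(\nu/C_0-2)}.
\]
If $d>C_2/(\nu/C_0-2)$, then $\sum_Ne^{C_2N}R_N^d<\infty$, and so
$\mathcal H^d(E)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound is \eqref{eqn:lower:2}. For the upper bound we use the
elementary inequalities
\[
s(t)\ge\min\{1/2,\,1/t\},\qquad s(t)\ge1-t^2/4.
\]

Let $K\ge K_0$, where $K_0$ is a large absolute constant, and let $\nu$ be the
largest power of $64$ with $C_0\nu\le K$. The drift \eqref{eqn:drift}
satisfies~\eqref{eqn:K}, and Lemma~\ref{lem:large} gives
$\dimH\omega_L\le n-2+C_3/K$. We may assume $K_0\ge2C_3$. Then
$C_3/K\le s(cK)$ whenever $c\le1/C_3$.

If $K<K_0$, we apply Theorem~\ref{thm:drop} in $\R^3_+$, with $A=I$ and with
$\epsilon$ a small absolute multiple of $K$. We obtain a harmonic function
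$\Phi$ with $|\nabla\Phi|\le K/z$, for which harmonic measure is carried by a
set $E\subset\R^2$ with $\dimH E\le2-c'K^2$. Regard $\Phi$ as a function on
$\R^n_+$ that does not depend on the additional $n-3$ horizontal variables. The
diffusion in $\R^n_+$ projects onto the one in $\R^3_+$. By
Lemma~\ref{lem:diffusion}, its harmonic measure is carried by
$E\times\R^{n-3}$. Hence
\[
\dimH\omega_L\le n-1-c'K^2\le n-2+s(cK),
\]
provided that $c^2\le4c'$.
\end{proof}

\begin{rmk}
The proof of \eqref{eqn:lower:2} uses only the form bound. Therefore
\eqref{eqn:main} remains true if the infimum defining $d_n(K)$ is taken over all
of $\F_{4K^2}(\R^n_+)$. It also remains true if the infimum is restricted to
gradients of harmonic functions satisfying~\eqref{eqn:K}, or if $\dimH$ is
replaced by $\ldim$. We have not determined the best constant $c$ in
\eqref{eqn:main}, nor whether the dimension can be brought arbitrarily close to
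$n-2$ in every one-sided chord-arc domain.
\end{rmk}

\begin{thebibliography}{Agm82}

\bibitem[Agm82]{Agm82} S.~Agmon, \emph{Lectures on exponential decay of
solutions of second-order elliptic equations}, Princeton University Press, 1982.

\bibitem[Anc86]{Anc86} A.~Ancona, \emph{On strong barriers and an inequality of
Hardy for domains in $\R^n$}, J. London Math. Soc. (2) \textbf{34} (1986),
274--290.

\bibitem[CFK81]{CFK81} L.~Caffarelli, E.~Fabes, and C.~Kenig, \emph{Completely
singular elliptic-harmonic measures}, Indiana Univ. Math. J. \textbf{30} (1981),
917--924.

\bibitem[Dav00]{Dav00} E.~B. Davies, \emph{Sharp boundary estimates for elliptic
operators}, Math. Proc. Cambridge Philos. Soc. \textbf{129} (2000), 165--178.

\bibitem[GM24]{GM24} I.~Guill\'en-Mola, \emph{The Hausdorff dimension of planar
elliptic measures via quasiconformal mappings}, arXiv:2407.21145.

\bibitem[Hof25]{Hof25} S.~Hofmann, \emph{The Dirichlet problem for elliptic
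equations with singular drift terms}, arXiv:2502.03665.

\bibitem[HL01]{HL01} S.~Hofmann and J.~L. Lewis, \emph{The Dirichlet problem for
parabolic operators with singular drift terms}, Mem. Amer. Math. Soc.
\textbf{151} (2001), no.~719.

\bibitem[JK82]{JK82} D.~Jerison and C.~Kenig, \emph{Boundary behavior of
harmonic functions in non-tangentially accessible domains}, Adv. Math.
\textbf{46} (1982), 80--147.

\bibitem[Kai98]{Kai98} V.~A. Kaimanovich, \emph{Hausdorff dimension of the
harmonic measure on trees}, Ergodic Theory Dynam. Systems \textbf{18} (1998),
631--660.

\bibitem[KP01]{KP01} C.~Kenig and J.~Pipher, \emph{The Dirichlet problem for
elliptic equations with drift terms}, Publ. Mat. \textbf{45} (2001), 199--217.

\bibitem[MP26]{MP26} S.~Mayboroda and A.~Pacati, \emph{Elliptic theory and
dimension drop for operators with divergence-free form-bounded drifts in
one-sided chord-arc domains}, arXiv:2610.19983.

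\bibitem[Mil06]{Mil06} J.~Milnor, \emph{Dynamics in one complex variable}, third
ed., Princeton University Press, 2006.

\bibitem[MM80]{MM80} L.~Modica and S.~Mortola, \emph{Construction of a singular
elliptic-harmonic measure}, Manuscripta Math. \textbf{33} (1980), 81--98.

\bibitem[Tim79]{Tim79} R.~M. Timoney, \emph{An example of a Bloch function},
Internat. J. Math. Math. Sci. \textbf{2} (1979), 147--150.

\end{thebibliography}
\end{document}
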